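\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Fat and thin $(\alpha_n)$-regular sets]{A short proof of the
characterization of fat and thin $(\alpha_n)$-regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Ojala's theorem, which determines when
an $(\alpha_n)$-regular set in a complete, doubling, uniformly perfect metric
space is fat or thin. The centers of the holes of such a set are separated at
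every scale, and one mass distribution on a tree gives a doubling measure that
decays with any prescribed exponent at all of them. The proof needs no
quasisymmetric maps, no reference measure and no weak limits. It also shows that
one of the conditions in the definition of $(\alpha_n)$-regularity can be
dropped.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the mass that doubling measures give to Cantor type sets. Let
$(X,d)$ be a metric space, and write $B(x,r)$ for its open balls. A Borel measure
$\mu$ on $X$ (which we identify with its Borel regular outer extension) is
\emph{doubling} if, for some constant $C$,
\[
 0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty \qquad (x\in X,\ r>0).
\]
A set is \emph{fat} if no doubling measure vanishes on it, and \emph{thin} if
every doubling measure does. The space $X$ is \emph{doubling} if each ball is
covered by a bounded number of balls of half its radius. It is \emph{uniformly
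perfect} if it has more than one point and there is $D\ge1$ such that
$B(x,r)\setminus B(x,r/D)\ne\emptyset$ whenever $B(x,r)\ne X$.

For sequences $(\alpha_n)_{n\ge1}$ in $(0,1)$, we write $(\alpha_n)\in\ell^p$ if
$\sum_n\alpha_n^p<\infty$, and following \cite{Oja} we put
\[
 \ell^0=\bigcap_{p>0}\ell^p,\qquad \ell^\infty=\bigcup_{p>0}\ell^p .
\]
By the work of Wu \cite{Wu}, Staples and Ward \cite{SW}, and Buckley, Hanson and
MacManus \cite{BHM}, these two classes decide fatness and thinness for the middle
interval Cantor sets of the line. Less symmetric Cantor sets were treated in
\cite{HWW} and \cite{CS}. Ojala \cite{Oja} carried the characterization over to
metric spaces, for the following class of sets, which includes the
non-self-similar Sierpi\'nski carpets. We have changed only the notation.

\begin{definition}\label{def}
A set $E\subset X$ is \emph{$(\alpha_n)$-regular} if there are countable families
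$\QQ_1,\QQ_2,\dots$ of Borel sets, called cubes, and constants $0<\kappa\le1$ and
$C_1,C_2\ge1$ with the following properties.
\begin{enumerate}[label=(\Roman*)]
\item Each $\QQ_n$ is a partition of $X$.
\item The partition $\QQ_{n+1}$ refines $\QQ_n$.
\item\label{c:ball} Each cube $Q$ has a center $x_Q$ and a radius $r_Q>0$ with
\[
 B(x_Q,r_Q)\subset Q\subset B(x_Q,C_1r_Q).
\]
\item\label{c:hole} For $Q\in\QQ_n$, the cube $Q^*\in\QQ_{n+1}$ containing $x_Q$
satisfies $Q\setminus Q^*\ne\emptyset$ and
\[
 C_2^{-1}\alpha_n^{1/\kappa}r_Q\le r_{Q^*}\le C_2\alpha_n^{\kappa}r_Q .
\]
\item\label{c:nbr} For each $T>1$ there is $C_3(T)$ such that
$C_3(T)^{-1}\le r_P/r_Q\le C_3(T)$ whenever $P$ and $Q$ are cubes of the same
level and $P$ meets $B(x_Q,Tr_Q)$.
\item $E=\bigcap_n E_n$, where $E_n=\bigcup_{Q\in\QQ_n}(Q\setminus Q^*)$.
\end{enumerate}
\end{definition}

We prove the main theorem of \cite{Oja}. Condition \ref{c:nbr} will not be used,
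so the theorem holds without it.

\begin{theorem}[Ojala]\label{thm}
Let $X$ be complete, doubling and uniformly perfect, and let $E\subset X$ be
$(\alpha_n)$-regular. Then
\[
 E\text{ is fat}\iff(\alpha_n)\in\ell^0,\qquad
 E\text{ is thin}\iff(\alpha_n)\notin\ell^\infty .
\]
\end{theorem}

The theorem consists of four statements:
\begin{enumerate}[label=(\roman*)]
\item\label{i} if $(\alpha_n)\in\ell^0$, then $\mu(E)>0$ for every doubling $\mu$;
\item\label{ii} if $(\alpha_n)\notin\ell^\infty$, then $\mu(E)=0$ for every
doubling $\mu$;
\item\label{iii} if $(\alpha_n)\notin\ell^0$, then $\mu(E)=0$ for some doubling
$\mu$;
\item\label{iv} if $(\alpha_n)\in\ell^\infty$, then $\mu(E)>0$ for some doubling
$\mu$.
\end{enumerate}
In \cite{Oja} the first two are quoted from \cite{ORS} and \cite{CS}. For the last
two, Definition \ref{def} is shown to be quasisymmetrically invariant, and $X$ is
replaced by an Ahlfors regular space with the help of \cite{LS} and
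\cite[Corollary 14.15]{Hei}. The regular measure is then multiplied by radial
weights adapted to the cubes. A long case analysis shows that the products are
uniformly doubling, and a porosity argument handles the cube boundaries in the
weak limit. We know of no other proof in this generality.

Much of that work comes from building the measure on the given cubes, whose sizes
may drop by an unbounded factor from one level to the next. We keep only their
centers and radii. Once the cubes lying inside earlier holes are discarded, the
remaining ones satisfy $d(x_P,x_Q)\ge\min\{r_P,r_Q\}$. We can therefore place each
center in a net at every scale below its radius, and distribute mass along the
tree of these nets, whose scales have a fixed ratio. This gives, for each
$\beta>0$, a doubling measure that decays with exponent $\beta$ at all the
centers. A small $\beta$ proves \ref{iii}, and a large $\beta$ proves \ref{iv}.

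Two ideas are borrowed. The first is the mass distribution of K\"aenm\"aki, Rajala
and Suomala \cite[Theorem 3.1]{KRS}, in which all children away from the center of
their parent get the same weight, so that these weights cancel when neighbors are
compared. The freedom to choose the remaining weights is noted in
\cite[Remark 5.1(3)]{KRS}, and variants are used in \cite{HMZ,Suo} to prescribe
Assouad dimensions of measures. As in \cite{HK}, our nets need not be nested. The
second idea is that of Cs\"ornyei and Suomala
\cite[Theorem 1.3 and Section 2]{CS}, who on the line prescribe an exponent for
the masses of the holes and conclude with an infinite product. What we add is the
separation of the centers and the choice of nets and weights adapted to it.
Everything we use is proved below.

\section{Notation and preliminary lemmas}

From now on $X$ and $E$ are as in Theorem \ref{thm}. We write $a\lesssim b$ if
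$a\le Cb$, where $C$ may depend on $X$, on the measure and exponent at hand, and
on the constants of Definition \ref{def}, but not on cubes, points or radii. We
write $a\approx b$ if $a\lesssim b\lesssim a$.

Let $F_1=X$ and $F_n=E_1\cap\dots\cap E_{n-1}$. Then $F_n$ decreases to $E$, and
$F_n$ is a union of cubes of level $n$. We denote the family of these
\emph{remaining cubes} by $\RR_n$, and put $\RR=\bigcup_{n\ge2}\RR_n$. No $\RR_n$
is empty, because $Q\setminus Q^*\ne\emptyset$ for every cube $Q$.

The first lemma is the geometric observation behind the proof.

\begin{lemma}\label{le:sep}
The balls $B(x_Q,r_Q)$, $Q\in\RR$, do not cover $X$, and
$d(x_P,x_Q)\ge\min\{r_P,r_Q\}$ for distinct $P,Q\in\RR$.
\end{lemma}

\begin{proof}
Let $Q\in\RR_n$, and let $P\ne Q$ be a cube of level $m\le n$. If $m=n$, then $P$
and $Q$ are disjoint. If $m<n$, then $Q\subset E_m$, so $P^*$ and $Q$ are
disjoint. In both cases $x_P\notin Q$, and hence $d(x_P,x_Q)\ge r_Q$. This gives
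the second claim. It also shows that the center of a cube of level $1$ lies in
none of the balls.
\end{proof}

Next we show that the decay of a measure at the centers decides whether it charges
$E$.

\begin{lemma}\label{le:prod}
Let $\mu$ be a doubling measure and let $\beta>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\mu(B(x_Q,tr_Q))\gtrsim t^\beta\mu(B(x_Q,r_Q))$ for all $Q\in\RR$ and
$0<t\le1$, and if $(\alpha_n)\notin\ell^{\beta/\kappa}$, then $\mu(E)=0$.
\item If $\mu(B(x_Q,tr_Q))\lesssim t^\beta\mu(B(x_Q,r_Q))$ for all $Q\in\RR$ and
$0<t\le1$, and if $(\alpha_n)\in\ell^{\beta\kappa}$, then $\mu(E)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q\in\RR_n$, $n\ge2$. Since $d(x_Q,x_{Q^*})<C_1r_{Q^*}$, condition
\ref{c:ball} and doubling give $\mu(Q)\approx\mu(B(x_Q,r_Q))$ and
$\mu(Q^*)\approx\mu(B(x_Q,r_{Q^*}))$. By \ref{c:hole} and doubling,
\begin{equation}\label{eq:hole}
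 \mu(B(x_Q,\alpha_n^{1/\kappa}r_Q))\lesssim\mu(Q^*)
 \lesssim\mu(B(x_Q,\alpha_n^{\kappa}r_Q)).
\end{equation}
Moreover, for $P\in\RR_m$ and $n\ge m$ we have $0<\mu(P)<\infty$ and
\begin{equation}\label{eq:step}
 \mu(P\cap F_{n+1})=\mu(P\cap F_n)-\sum_{Q\in\RR_n,\ Q\subset P}\mu(Q^*).
\end{equation}

In case (a), \eqref{eq:hole} gives $\mu(Q^*)\ge c\alpha_n^{\beta/\kappa}\mu(Q)$
for some $0<c<1$. By \eqref{eq:step},
\[
 \mu(P\cap E)\le\mu(P)\prod_{n\ge2}\bigl(1-c\alpha_n^{\beta/\kappa}\bigr)=0
\]
for each $P\in\RR_2$, and these countably many cubes cover $E$.

In case (b), \eqref{eq:hole} gives $\mu(Q^*)\le C\alpha_n^{\beta\kappa}\mu(Q)$.
Choose $m\ge2$ so that $C\alpha_n^{\beta\kappa}<1$ for all $n\ge m$, and take any
$P\in\RR_m$. By \eqref{eq:step},
\[
 \mu(P\cap E)\ge\mu(P)\prod_{n\ge m}\bigl(1-C\alpha_n^{\beta\kappa}\bigr)>0.
 \qedhere
\]
\end{proof}

It is standard that every doubling measure satisfies each of the two decay bounds
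with some exponent. We recall the proof.

\begin{lemma}\label{le:any}
For each doubling measure $\mu$ there are $\beta_1,\beta_2>0$ such that
\[
 t^{\beta_2}\mu(B(x,r))\lesssim\mu(B(x,tr))\lesssim t^{\beta_1}\mu(B(x,r))
\]
whenever $B(x,r)\ne X$ and $0<t\le1$.
\end{lemma}

\begin{proof}
The first bound follows by iterating the doubling inequality. For the second,
uniform perfectness gives a point $y$ with $r/(2D)\le d(x,y)<r/2$. The ball
$B(y,r/(4D))$ lies in $B(x,r)\setminus B(x,r/(4D))$. Since
$B(x,r)\subset B(y,2r)$, its measure is at least $c\mu(B(x,r))$ for a constant
$0<c<1$. Thus $\mu(B(x,r/(4D)))\le(1-c)\mu(B(x,r))$, and we iterate this
inequality.
\end{proof}

\section{Construction of the measures}

We now show that on a separated family of balls the exponent can be chosen at
will. The set $E$ and its cubes play no role in this section.

\begin{proposition}\label{prop}
Suppose that the balls $B(x_i,r_i)$, $i\in I$, do not cover $X$, and that
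$d(x_i,x_j)\ge\min\{r_i,r_j\}$ for $i\ne j$. Then for every $\beta>0$ there is a
doubling measure $\mu$ on $X$ such that
\begin{equation}\label{eq:decay}
 \mu(B(x_i,tr_i))\approx t^\beta\mu(B(x_i,r_i))\qquad(i\in I,\ 0<t\le1).
\end{equation}
\end{proposition}

\subsection*{The tree}
Put $\delta=1/(32D)$ and fix a point $o$ outside all the balls. For each
$k\in\Z$, distinct points of the set
\[
 \{o\}\cup\{x_i: r_i\ge\delta^k\}
\]
are at distance at least $\delta^k$. Extend this set to a maximal set $N_k$ with
the same property. Every point of $X$ is then at distance less than $\delta^k$
from some point of $N_k$. Since $X$ is doubling, there is $M$, independent of $k$,
such that each ball of radius $\delta^{k-1}$ contains at most $M$ points of $N_k$.

Let $V_k=N_k\times\{k\}$ be the set of \emph{vertices} of level $k$. In distances
and balls, a vertex stands for its underlying point. For each $w\in V_{k+1}$
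choose a nearest vertex $\hat w\in V_k$, and call $w$ a \emph{child} of $\hat w$.
Then
\begin{equation}\label{eq:parent}
 d(w,\hat w)<\delta^k,\quad\text{and}\quad
 \hat w=v\ \text{ whenever $v\in V_k$ and $d(w,v)<\delta^k/2$.}
\end{equation}
So a vertex $v\in V_k$ has at most $M$ children, and its descendants lie within
distance $\delta^k/(1-\delta)<2\delta^k$ of it.

Any two vertices have a common ancestor. Indeed, fix a vertex $u$. For all
sufficiently negative $k$, its ancestor $w\in V_{k+1}$ satisfies
$d(w,o)<2\delta^{k+1}+d(u,o)<\delta^k/2$, and so $\hat w=(o,k)$. Thus the vertices
form a tree.

\subsection*{The weights}
A child $w$ of $v\in V_k$ is \emph{inner} if $d(w,v)<\delta^k/4$, and \emph{outer}
otherwise. If $v=(x_i,k)$ and $r_i\ge\delta^k$, then $(x_i,k+1)$ is an inner child
of $v$, and we call this child \emph{marked}.

Every vertex $v\in V_k$ has an unmarked inner child. If $v$ has no marked child,
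take any $w\in V_{k+1}$ with $d(w,v)<\delta^{k+1}$. If it has one, then
$o\notin B(v,\delta^k/8)$, so uniform perfectness gives a point $y$ with
$\delta^k/(8D)\le d(y,v)<\delta^k/8$. Take $w\in V_{k+1}$ with
$d(w,y)<\delta^{k+1}=\delta^k/(32D)$, so that $0<d(w,v)<\delta^k/4$. In both cases
$w$ is a child of $v$ by \eqref{eq:parent}, and it is inner and unmarked.

Put $\eps=\delta^\beta(1-\delta^\beta)/M$. On the children of each vertex we
define a probability distribution $p$ by
\[
 p(w)=\eps\ \text{ if $w$ is outer},\qquad
 p(w)=\delta^\beta\ \text{ if $w$ is marked},
\]
and by sharing the rest equally among the unmarked inner children. If there are
$a$ outer children, the rest is at least $1-\delta^\beta-a\eps\ge(M-a)\eps$, and
it is shared by at most $M-a$ children. Hence $p(w)\ge\eps$ for every $w$. Since
the vertices form a tree, there is a unique positive function $m$ on them with
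\[
 m(o,0)=1,\qquad m(w)=p(w)\,m(\hat w).
\]
The next lemma is the cancellation argument of \cite{KRS}.

\begin{lemma}\label{le:nbr}
If $u,v\in V_k$ and $d(u,v)<8\delta^k$, then $m(u)\le\eps^{-1}m(v)$.
\end{lemma}

\begin{proof}
We use induction on the number of generations back to a common ancestor. If
$\hat u=\hat v$, then $m(u)\le m(\hat v)\le\eps^{-1}m(v)$. Suppose that
$\hat u\ne\hat v$. If $u$ were inner, we would have
$d(v,\hat u)<8\delta^k+\delta^{k-1}/4\le\delta^{k-1}/2$, and \eqref{eq:parent}
would give $\hat v=\hat u$. So $u$ is outer, and by symmetry so is $v$. Therefore
$m(u)/m(v)=m(\hat u)/m(\hat v)$. Since
$d(\hat u,\hat v)<2\delta^{k-1}+8\delta^k<8\delta^{k-1}$, the induction hypothesis
applies to $\hat u$ and $\hat v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Starting from $v\in V_k$, descend the tree at random, moving at each step to the
child $w$ with probability $p(w)$. By \eqref{eq:parent} and completeness, the
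points visited converge to a point of $B(v,2\delta^k)$. This limit is measurable,
being a pointwise limit of random points that each take finitely many values. Let
$\lambda_v$ be its distribution. Conditioning on the first step gives
$m(v)\lambda_v=\sum_{\hat w=v}m(w)\lambda_w$, so the Borel measure
\[
 \mu=\sum_{v\in V_k}m(v)\lambda_v
\]
does not depend on $k$.

We claim that if $x\in X$, $v\in V_k$ and $d(x,v)<2\delta^k$, then
\begin{equation}\label{eq:mass}
 m(v)\le\mu(B(x,4\delta^k))\le M\eps^{-1}m(v).
\end{equation}
The lower bound holds because $B(v,2\delta^k)\subset B(x,4\delta^k)$. For the
upper bound, only the vertices $u\in V_k$ with $d(u,x)<6\delta^k$ contribute.
There are at most $M$ of them, and Lemma \ref{le:nbr} applies to each.

Given $x\in X$ and $k\in\Z$, choose $w\in V_{k+1}$ with $d(x,w)<\delta^{k+1}$.
Then $d(x,\hat w)<2\delta^k$. Applying \eqref{eq:mass} to $\hat w$ and to $w$, we
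get
\[
 0<\mu(B(x,4\delta^k))\le M\eps^{-1}m(\hat w)\le M\eps^{-2}m(w)
 \le M\eps^{-2}\mu(B(x,4\delta^{k+1}))<\infty .
\]
Hence $\mu$ is doubling, with constant $M^2\eps^{-4}$.

Finally, let $i\in I$ and $0<t\le1$. Choose $k\le l$ with
$\delta^k\le r_i<\delta^{k-1}$ and $\delta^l\le tr_i<\delta^{l-1}$. The path from
$(x_i,k)$ down to $(x_i,l)$ passes only through marked children. By doubling and
\eqref{eq:mass},
\[
 \frac{\mu(B(x_i,tr_i))}{\mu(B(x_i,r_i))}\approx\frac{m(x_i,l)}{m(x_i,k)}
 =\delta^{\beta(l-k)}\approx t^\beta . \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm}}

Let $\mu$ be any doubling measure. By Lemma \ref{le:sep}, none of the balls
$B(x_Q,r_Q)$, $Q\in\RR$, equals $X$, so Lemma \ref{le:any} applies to them. If
$(\alpha_n)\in\ell^0$, then Lemma \ref{le:prod}(b) with $\beta=\beta_1$ gives
$\mu(E)>0$. If $(\alpha_n)\notin\ell^\infty$, then Lemma \ref{le:prod}(a) with
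$\beta=\beta_2$ gives $\mu(E)=0$. This proves \ref{i} and \ref{ii}.

By Lemma \ref{le:sep}, the same balls satisfy the hypotheses of Proposition
\ref{prop}. For $\beta>0$, let $\mu_\beta$ be the resulting doubling measure. By
\eqref{eq:decay}, it satisfies both decay bounds of Lemma \ref{le:prod} with
exponent $\beta$. If $(\alpha_n)\notin\ell^p$ for some $p>0$, then part (a) gives
$\mu_{p\kappa}(E)=0$. If $(\alpha_n)\in\ell^p$ for some $p>0$, then part (b) gives
$\mu_{p/\kappa}(E)>0$. This proves \ref{iii} and \ref{iv}. \qed

\begin{remark}
When $\kappa=1$, as for the Sierpi\'nski carpets, the two parts of Lemma
\ref{le:prod} are complementary. In that case $\mu_\beta(E)>0$ if and only if
$(\alpha_n)\in\ell^\beta$.
\end{remark}

\end{document}
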